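# A sharp volume criterion for the identification of stochastic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic channel can be identified from its response to one signal if its spreading function is supported on a compact set of area less than one. For stochastic channels, Pfander and Zheltov showed that the corresponding bound on the 4D volume of the support $M$ of the autocorrelation is necessary but not sufficient. We find the sharp replacement. If the sections of $M$ have area at most $s$, then volume less than $1$ suffices for $s<1/2$, and volume less than $2s(1-s)$ suffices for $1/2\le s<1$. Neither threshold can be raised. The proof rests on a characterization, valid for arbitrary sounding signals, of the compact sets that have an identifiable neighborhood. The characterization involves only generic vectors and Lebesgue measure, so it is invariant under all area-preserving rearrangements of the time-frequency plane. A single delta train identifies all of these sets, and the rank of one matrix of polynomial size decides whether a finite pattern is defective for all signals.

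## 1. Introduction

A radar scene or a mobile communication channel is measured by transmitting a known signal and recording the response. Kailath [1] and Bello [2] predicted that one such measurement determines the channel when the delays and Doppler shifts that occur fill a region of area less than one, and that it fails when the area exceeds one. For deterministic channels this was proved by Kozek and Pfander [3] and by Pfander and Walnut [4]. The shape of the region is irrelevant.

For a random channel the quantity to be measured is an autocorrelation. Write $\pi(z)f(x)=e^{2\pi i\nu x}f(x-t)$ for $z=(t,\nu)$, and let
$$
\boldsymbol Hf=\int_{\mathbb R^2}\boldsymbol\eta(z)\,\pi(z)f\,dz,\qquad R_{\boldsymbol\eta}(z,z')=\mathbb E\,\boldsymbol\eta(z)\overline{\boldsymbol\eta(z')}.
$$
The class $\mathrm{StOPW}(M)$ consists of the operators with $\operatorname{supp}R_{\boldsymbol\eta}\subset M\subset\mathbb R^2\times\mathbb R^2$. A signal $f$ identifies the class if $R_{\boldsymbol\eta}$ can be recovered stably from the autocorrelation of $\boldsymbol Hf$.

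Pfander and Zheltov [5, 6] proved that $\operatorname{vol}M\le1$ is necessary, in the sense of inner Jordan content. They reduced identification by a given periodic delta train to the injectivity of a submatrix of a tensor product of Gabor matrices. They also found two families of sets, the *two squares* and the *butterflies*, that no signal identifies although their volume can be less than one. In the other direction, channels with uncorrelated scattering are identifiable however large their spread is [6, 7]. These results, surveyed in [8, §6.5], leave open which sets are identifiable and whether a sufficient condition in terms of volume survives.

We answer both questions. The missing parameter is the *correlation spread*
$$
s(M)=\sup_z|M(z)|,\qquad M(z)=\{z':(z,z')\in M\}.
$$
It is the largest area occupied by scatterers that may be correlated with a single scatterer. Put
$$
V(s)=\begin{cases}1,&0\le s<\tfrac12,\\ 2s(1-s),&\tfrac12\le s\le1.\end{cases}\tag{1.1}
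$$
Our main result, Theorem 5.1, states that for compact $M$
$$
s(M)\le s\ \text{ and }\ \operatorname{vol}M<V(s)\quad\Longrightarrow\quad \mathrm{StOPW}(M)\text{ is identifiable},
$$
and that $V$ is optimal. Thus the Kailath–Bello rule holds for stochastic operators as long as the correlation spread is below $1/2$. At $1/2$ the threshold jumps from $1$ to $1/2$, and from there on the butterflies are the smallest obstructions.

The criterion is deduced from Theorem 4.2. That theorem says that a neighborhood of $M$ is identifiable by some signal if and only if
$$
M\subset\bigcup_{(i,j)\in\Lambda}S_i\times S_j
$$
for finitely many disjoint measurable sets $S_i$ of area less than $1/r$, where the tensors $v_i\otimes\overline{v_j}$, $(i,j)\in\Lambda$, are linearly independent for generic $v_i\in\mathbb C^r$. No time-frequency structure remains in this condition. Moreover, one fixed delta train identifies every such $M$. Passing to a neighborhood makes no difference for finite unions of boxes (Proposition 4.4). The stability constants depend on $M$, and we do not estimate them.

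Section 2 fixes the setting. Sections 3 and 4 prove the sufficiency and the necessity of the covering condition, and Section 5 derives the volume criterion. Section 6 gives a finite test for defective patterns, together with an example outside the two known families. Two algebraic statements used along the way are proved in Section 7.

### 1.1. Related work and sources of the methods

Linear independence of selected tensors of generic vectors is studied in coding theory and rigidity theory [10]. Dasarathy, Shah, Bhaskar and Nowak [9] showed that bounding the number of nonzero entries in each row and column allows sparse matrices to be recovered from tensor product sketches. Deterministic operators with unknown support are treated in [11, 12]. Our universal signal is a counterpart of the universal sampling sets of Olevskii and Ulanovskii [13].

The sufficiency proof uses a window of the form $\xi^{m^2}$, a form that Malikiosis [14] used for Gabor frames in general position. After a few rows are discarded, its Gabor matrix is the parity check matrix of a folded Reed–Solomon code. This lets us apply the folded Wronskian argument of Guruswami and Kopparty [15]. The idea of replacing the generic factors of a tensor product by such codes is due to Brakensiek, Chen, Dhar and Zhang [16].

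Condition (B2) below is a semistability condition of the kind in Crawley-Boevey [17], and the dimension count in Lemma 5.2 is modeled on Schofield [18]. Lemma 4.1 adapts the localization method of [3, 4, 5]. The weak limit arguments follow Beurling [19]. Lemma 6.1 is a two-factor form of the regularity lemma of Ivanyos, Qiao and Subrahmanyam [20] and of the concavity argument of Derksen and Makam [21]. Partially commutative results of this type appear in [22].

## 2. Stochastic Paley–Wiener classes and their patterns

Let $M^1$ be the Feichtinger algebra and $M^\infty$ its dual [23]. Distributions act linearly on test functions. For compact $K\subset\mathbb R^4$, let $M^\infty_K$ be the space of elements of $M^\infty(\mathbb R^4)$ supported in $K$. On this space $\|R\|_{M^\infty}\asymp\|\widehat R\|_\infty$. We write $K_\varepsilon=K+[-\varepsilon,\varepsilon]^4$, and $\operatorname{pr}K$ for the projection of $K$ to the first factor $\mathbb R^2$.

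For $f,h\in M^\infty(\mathbb R)$ and $\Psi\in M^1(\mathbb R^2)$, put
$$
\Phi'_{f,h}\Psi(z,z')=\big(\pi(z)f\otimes\overline{\pi(z')h}\big)(\Psi).
$$
Up to reflections and a chirp this is a short-time Fourier transform. It therefore lies locally in $\mathcal FL^1$, with local norms $O(\|f\|_{M^\infty}\|h\|_{M^\infty}\|\Psi\|_{M^1})$; see [5, §2]. Hence $(\Phi_{f,h}R)(\Psi)=R(\Phi'_{f,h}\Psi)$ defines a map with
$$
\|\Phi_{f,h}R\|_{M^\infty}\le C_K\|f\|_{M^\infty}\|h\|_{M^\infty}\|R\|_{M^\infty},\qquad R\in M_K^\infty.\tag{2.1}
$$
We abbreviate $\Phi_{f,f}$ to $\Phi_f$. With $e_w(t,\nu)=e^{2\pi i(w_2t-w_1\nu)}$ we have $\pi(w)\pi(z)=e_w(z)\pi(z)\pi(w)$, and consequently
$$
\Phi_{\pi(w)f,\pi(w')h}\big((e_w\otimes\overline{e_{w'}})R\big)=\big(\pi(w)\otimes\overline{\pi(w')}\big)\Phi_{f,h}R.\tag{2.2}
$$
Every character of $\mathbb R^4$ has the form $e_w\otimes\overline{e_{w'}}$.

As in [5], a stochastic spreading function is a bounded linear map $\boldsymbol\eta$ from $M^1(\mathbb R^2)$ into an infinite-dimensional Hilbert space $\mathrm{RV}$ of centered random variables. Its autocorrelation $R_{\boldsymbol\eta}\in M^\infty(\mathbb R^4)$ is given by $R_{\boldsymbol\eta}(\varphi\otimes\overline\psi)=\mathbb E\,\boldsymbol\eta(\varphi)\overline{\boldsymbol\eta(\psi)}$. When the support is compact, the response $\boldsymbol Hf$ has autocorrelation $\Phi_fR_{\boldsymbol\eta}$.

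**Definition 2.1.** A nonempty compact set $M\subset\mathbb R^2\times\mathbb R^2$ is *admissible* if $(z,z')\in M$ implies $(z',z)\in M$ and $(z,z)\in M$. A signal $f\in M^\infty(\mathbb R)$ *identifies* $\mathrm{StOPW}(M)$ if there is $c>0$ such that
$$
\|\Phi_f(R_1-R_2)\|_{M^\infty}\ge c\,\|R_1-R_2\|_{M^\infty}
$$
for all autocorrelations $R_1,R_2$ supported in $M$. It identifies $\mathrm{StOPW}(M)$ *with a margin* if it identifies $\mathrm{StOPW}(M_\varepsilon)$ for some $\varepsilon>0$.

The upper bound that is also required in [5] is automatic by (2.1). By the Cauchy–Schwarz inequality, the support of a nonzero compactly supported autocorrelation is admissible. If $M$ is admissible, so is $M_\varepsilon$, and
$$
\operatorname{vol}M_\varepsilon\to\operatorname{vol}M,\qquad s(M_\varepsilon)\to s(M)\qquad(\varepsilon\to0).\tag{2.3}
$$
For the second limit, note that if $z_k\to z$ and $\varepsilon_k\to0$, then $M_{\varepsilon_k}(z_k)$ eventually lies in any given open set containing $M(z)$.

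**Lemma 2.2.** *If $f$ identifies $\mathrm{StOPW}(M)$, then $\Phi_f$ is bounded below, in the $M^\infty$ norms, on the smooth functions supported in $M$.*

*Proof.* Let $R$ be such a function. The map $\Phi_f$ commutes with taking the adjoint of a kernel, so we may assume that $R$ is Hermitian. Then $R(\varphi\otimes\overline\psi)=\langle T\varphi,\psi\rangle$ for a bounded self-adjoint operator $T$ on $L^2(S)$, where $S=\operatorname{pr}M$.

Let $J:L^2(S)\to\mathrm{RV}$ be an isometry, and put $P_1=\|T\|I+T$ and $P_2=\|T\|I$. The processes $\boldsymbol\eta_k(\varphi)=JP_k^{1/2}(\varphi|_S)$ have autocorrelations supported in $M$, because $M$ contains the diagonal of $S\times S$. The difference of these autocorrelations is $R$. ∎

**Lemma 2.3.** *Let $K$ be compact, and suppose that $\Phi_f$ is not bounded below on $M^\infty_{K_\varepsilon}$ for any $\varepsilon>0$. Then there are weak-star limits $g,h$ of sequences of time-frequency shifts of $f$, and $R\in M^\infty_K$, such that $\widehat R(0)\ne0$ and $\Phi_{g,h}R=0$.*

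*Proof.* Choose $R_n$ supported in $K_{1/n}$ with $\|\widehat{R_n}\|_\infty=1$ and $\Phi_fR_n\to0$. Multiply $R_n$ by a character so that $|\widehat{R_n}(0)|\ge1/2$. By (2.2) we then have $\Phi_{g_n,h_n}R_n\to0$ for suitable shifts $g_n,h_n$ of $f$.

Pass to a subsequence along which $R_n,g_n,h_n$ have weak-star limits $R,g,h$. Then $R\in M^\infty_K$ and $|\widehat R(0)|\ge1/2$. For a Schwartz function $\Psi$, the functions $\Phi'_{g_n,h_n}\Psi$ converge pointwise, and their derivatives of each order are locally uniformly bounded. So they converge to $\Phi'_{g,h}\Psi$ in $C^\infty(\mathbb R^4)$. It follows that $R(\Phi'_{g,h}\Psi)=\lim R_n(\Phi'_{g_n,h_n}\Psi)=0$. ∎

A *pattern* on a finite set $\Gamma$ is a symmetric set $\Lambda\subset\Gamma\times\Gamma$ containing the diagonal. We write $\Lambda(i)=\{j:(i,j)\in\Lambda\}$ and call $|\Lambda(i)|$ the *degree* of $i$. The *refinement* $\Lambda^{[m]}$ is the pattern on $\Gamma\times\{1,\dots,m\}$ consisting of all pairs $((i,p),(j,q))$ with $(i,j)\in\Lambda$.

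**Definition 2.4.** A pattern $\Lambda$ is *$r$-independent* if there are $v_i\in\mathbb C^r$ such that the tensors $v_i\otimes\overline{v_j}$, $(i,j)\in\Lambda$, are linearly independent. It is *$r$-balanced* if there are $v_j\in\mathbb C^r$ with the following properties, where $B_i=\operatorname{span}\{v_j:j\in\Lambda(i)\}$.

- **(B1)** For each $i$, the vectors $v_j$, $j\in\Lambda(i)$, are linearly independent.
- **(B2)** $\sum_i\dim(U\cap B_i)\le r\dim U$ for every subspace $U\subset\mathbb C^r$.

Suppose that $v_i\in\mathbb C^r$, that $C_i$ are subspaces of a finite-dimensional space $E$, and that $(c_i)\mapsto\sum v_i\otimes c_i$ is injective on $\bigoplus C_i$. This map sends $\bigoplus(U\cap C_i)$ into $\mathbb C^r\otimes U$, so
$$
\sum_i\dim(U\cap C_i)\le r\dim U\qquad\text{for all subspaces }U\subset E.\tag{2.4}
$$
In particular, every $r$-independent pattern is $r$-balanced.

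**Definition 2.5.** A set $M$ is *$(r,\Lambda)$-rectified* if there are pairwise disjoint measurable sets $S_i\subset\mathbb R^2$, $i\in\Gamma$, with $|S_i|<1/r$ and $M\subset\bigcup_{(i,j)\in\Lambda}S_i\times S_j$.

Unlike the cells of the rectifications in [5], the sets $S_i$ need not be rectangles.

## 3. A sufficient condition for identifiability

Let $\mathcal D_N$ be the space of delta trains $\sum_{m\in\mathbb Z}c_m\delta_{m/N}$ with $c_{m+N^2}=c_m$. It has dimension $N^2$, and $\mathcal D_N\subset\mathcal D_{kN}$ for $k\in\mathbb N$. Its elements are fixed by $\pi(w)$ for $w\in N\mathbb Z^2$. For integers $k,l$, the operator $\pi(k/N,l/N)$ acts on it by
$$
(c_m)\mapsto(\omega^{lm}c_{m-k}),\qquad\omega=e^{2\pi i/N^2}.\tag{3.1}
$$
An *$n$-square* is a translate of $[0,1/n)^2$ by an element of $n^{-1}\mathbb Z^2$. An *$n$-cube* is a product of two $n$-squares.

Our main tool is a version of Bello's criterion for vector-valued spreading functions. Its proof is given in Section 7.

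**Theorem 3.1.** *Let $E$ be a finite-dimensional complex vector space. Let $A(z)\subset E$, $z\in\mathbb R^2$, be subspaces that are constant on $n$-squares and zero outside a bounded set. Suppose that for some $\theta<1$,*
$$
\int\dim\big(U\cap A(z)\big)\,dz\le\theta\dim U\qquad\text{for all subspaces }U\subset E.\tag{3.2}
$$
*Let $g_N\in\mathcal D_N$ have the weights $c_m=2^{-m^2/2}$, $0\le m<N^2$. Then for every sufficiently large multiple $N$ of $n$, a relation*
$$
\sum_{z\in N^{-1}\mathbb Z^2}\pi(z)g_N\otimes a_z=0,\qquad a_z\in A(z),
$$
*forces all $a_z$ to vanish.*

For periodic delta trains, stability follows from linear independence. The next lemma is a form of the matrix criterion of [5] for arbitrary periods.

**Lemma 3.2.** *Let $f\in\mathcal D_N$, let $K\subset\mathbb R^4$ be compact, and put $F(z,z')=\pi(z)f\otimes\overline{\pi(z')f}$. Suppose that for every $\zeta_0$ the distributions $F(\zeta)$, $\zeta\in K\cap(\zeta_0+N^{-1}\mathbb Z^4)$, are linearly independent. Then $\Phi_f$ is bounded below on $M^\infty_K$.*

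*Proof.* By periodicity, every weak-star limit of shifts of $f$ is a unimodular multiple of a shift of $f$. By Lemma 2.3 and (2.2), it is therefore enough to prove that $\Phi_f$ is injective on $M^\infty_K$.

Let $\Phi_fR=0$. Applying (2.2) with $w,w'\in N\mathbb Z^2$ and summing a Fourier series gives $\Phi_f(pR)=0$ for every smooth $N^{-1}\mathbb Z^4$-periodic function $p$.

Fix $\zeta_0\in K$, and let $\zeta_0,\dots,\zeta_m$ be the points of $K\cap(\zeta_0+N^{-1}\mathbb Z^4)$. Choose Schwartz functions $\Psi_l$ with $F(\zeta_k)(\Psi_l)=\delta_{kl}$. Let $B$ be an open ball about $0$ that is small enough for the following to hold:

- the sets $\zeta_0+\lambda+B$, $\lambda\in N^{-1}\mathbb Z^4$, are disjoint, and only the sets $\zeta_k+B$ among them meet $K$;
- the smooth matrix $Q_{kl}(\zeta)=F(\zeta_k+\zeta)(\Psi_l)$ is invertible on $B$.

Let $R_k$ be the restriction of $R(\zeta_k+\cdot)$ to $B$. Taking for $p$ the periodizations of test functions on $\zeta_0+B$, we obtain $\sum_kQ_{kl}R_k=0$ on $B$ for every $l$. Thus $R_0=0$, so $R$ vanishes near $\zeta_0$. Since $\zeta_0\in K$ was arbitrary, $R=0$. ∎

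**Theorem 3.3.** *There is a delta train $f_*=\sum_{q\in\mathbb Q}c_q\delta_q\in M^\infty(\mathbb R)$ with the following property. If an admissible set $M$ is $(r,\Lambda)$-rectified and $\Lambda$ is $r$-balanced, then $f_*$ identifies $\mathrm{StOPW}(M)$ with a margin. So does some periodic delta train, which depends on $M$.*

*Proof.* We apply Theorem 3.1 twice, once for each tensor factor, and then merge the two resulting signals.

*Step 1: passing to a grid.* Let $v_j$ and $B_i$ be as in Definition 2.4. We may assume $\bigcup S_i=\operatorname{pr}M$. Put $\alpha=\max|S_i|$ and choose $\gamma>0$ with $\theta=\alpha r+\gamma<1$. Choose compact sets $K_j\subset S_j$ with $|\operatorname{pr}M\setminus\bigcup K_j|<\gamma$. For $Y\subset\mathbb R^4$ let
$$
P_j(Y)=\{z:Y(z)\cap K_j\neq\emptyset\}.
$$
Since the $S_i$ are disjoint,
$$
z\in S_i\cap P_j(M)\ \Longrightarrow\ j\in\Lambda(i).\tag{3.3}
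$$
Also $s(M)\le\alpha r$, because (B1) bounds all degrees by $r$. The compact sets $P_j(M_\varepsilon)$ decrease to $P_j(M)$ as $\varepsilon\to0$. Hence we can fix $\varepsilon>0$ such that:

- **(a)** $s(M_\varepsilon)\le\theta$;
- **(b)** $|\operatorname{pr}M_\varepsilon\setminus\bigcup K_j|<\gamma$;
- **(c)** the set $Z=\bigcup_j\big(P_j(M_\varepsilon)\setminus P_j(M)\big)$ has measure less than $\gamma$;
- **(d)** for $J\subset\Gamma$, if $\bigcap_{j\in J}P_j(M_\varepsilon)$ is nonempty, then so is $\bigcap_{j\in J}P_j(M)$.

Take $n>2/\varepsilon$. Let $K$ be the union of those closures of $n$-cubes that meet $M$, and let $Y$ be the union of the $n$-cubes that meet $K$. Both sets are symmetric, and
$$
M\subset\operatorname{int}K,\qquad K\subset Y\subset M_\varepsilon.
$$

*Step 2: the first factor.* Put $A(z)=\operatorname{span}\{v_j:z\in P_j(Y)\}$. This field is constant on $n$-squares. By (d), (3.3) and (B1), the vectors spanning $A(z)$ are linearly independent. For $z\notin Z$ we have $A(z)\subset B_i$ if $z\in S_i$, and $A(z)=0$ if $z\notin\operatorname{pr}M$. By (B2) and (c),
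$$
\int\dim(U\cap A(z))\,dz\le\alpha\sum_i\dim(U\cap B_i)+\gamma\dim U\le\theta\dim U.
$$
So Theorem 3.1 applies to $A$. By (a), it also applies with $E=\mathbb C$ to each of the finitely many fields that equal $\mathbb C$ on a section $Y(z')$ and zero elsewhere. We obtain a multiple $N_1$ of $n$ such that, with $g=g_{N_1}$, the family
$$
\{\pi(z)g\otimes v_j:\ j\in\Gamma,\ z\in N_1^{-1}\mathbb Z^2\cap P_j(Y)\}\tag{3.4}
$$
is linearly independent, and so is each of the families
$$
\{\pi(z)g:\ z\in N_1^{-1}\mathbb Z^2\cap Y(z')\},\qquad z'\in\mathbb R^2.\tag{3.5}
$$

*Step 3: the second factor.* Let $A'(z')\subset\mathcal D_{N_1}$ be the span of (3.5), and let
$$
C_j=\operatorname{span}\{\pi(z)g:z\in N_1^{-1}\mathbb Z^2\cap P_j(Y)\}.
$$
Since $Y$ is symmetric, $A'(z')\subset C_j$ for $z'\in K_j$. By (3.4), the spaces $C_j$ satisfy (2.4). Together with (b), this gives for all subspaces $U\subset\mathcal D_{N_1}$
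$$
\int\dim(U\cap A'(z'))\,dz'\le\alpha\sum_j\dim(U\cap C_j)+\gamma\dim U\le\theta\dim U.
$$
Apply Theorem 3.1 with $E=\mathcal D_{N_1}$ to the conjugate field $\overline{A'}$. Using (3.5), we obtain a multiple $N_2$ of $n$ and $h=g_{N_2}$ such that the distributions
$$
\pi(z)g\otimes\overline{\pi(z')h}\tag{3.6}
$$
are linearly independent as $(z,z')$ runs through $Y\cap\Sigma$, where $\Sigma=N_1^{-1}\mathbb Z^2\times N_2^{-1}\mathbb Z^2$.

*Step 4: one signal in both factors.* For $\zeta\in[0,1/N_1)^2\times[0,1/N_2)^2$ we have $Y\cap(\zeta+\Sigma)=\zeta+(Y\cap\Sigma)$. Shifting by $\zeta$ changes (3.6) only by a common invertible operator and by phase factors. So independence holds on the intersection of $Y$ with each coset of $\Sigma$.

Different cosets give vectors in different joint eigenspaces of the operators $\pi(w)\otimes\overline{\pi(w')}$, $w\in N_1\mathbb Z^2$, $w'\in N_2\mathbb Z^2$. Therefore the entire family (3.6), indexed by $Y$, is linearly independent.

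Let $N$ be any common multiple of $N_1$ and $N_2$, so that $g,h\in\mathcal D_N$. Consider the finite matrix with columns
$$
\pi(z)f_1\otimes\overline{\pi(z')f_2},\qquad(z,z')\in Y\cap N^{-1}\mathbb Z^4,
$$
where $f_1,f_2\in\mathcal D_N$ have weights $c,c'$. Its maximal minors are polynomials $P(c,\overline{c'})$. The columns are independent at $(g,h)$, so one such polynomial is nonzero. Then $P(c,\overline c)$ is a nonzero polynomial in $\operatorname{Re}c$ and $\operatorname{Im}c$.

Hence the columns are independent at $f_1=f_2=f$ for a dense set of $f\in\mathcal D_N$. As before, independence passes to every coset of $N^{-1}\mathbb Z^4$. By Lemma 3.2, $\Phi_f$ is bounded below on $M^\infty_K$. Since $M\subset\operatorname{int}K$, this $f$ identifies $\mathrm{StOPW}(M)$ with a margin.

*Step 5: one signal for all sets.* Let $\mathcal X$ be the closure of the vector space $\bigcup_N\mathcal D_N$ in the Banach space of measures with norm $\sup_x|f|([x,x+1))$. Its elements are concentrated on $\mathbb Q$, and it embeds continuously in $M^\infty(\mathbb R)$. For a finite union $K$ of closed rational cubes, let
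$$
\mathcal O_K=\{f\in\mathcal X:\Phi_f\text{ is bounded below on }M^\infty_K\}.
$$
This set is open by (2.1). By Step 4 it is dense for every $K$ that arises in Step 1. There are only countably many $K$. By Baire's theorem, some $f_*$ lies in all those $\mathcal O_K$ that are dense. ∎

## 4. Necessity of the condition

We now show that an arbitrary identifier produces a finite independent configuration.

**Lemma 4.1.** *Let $\Lambda$ be a pattern, and let $Q_i$, $i\in\Gamma$, be disjoint translates of $(0,a)\times(0,b)$. Suppose that for some $f\in M^\infty(\mathbb R)$ the map $\Phi_f$ is bounded below on $C_c^\infty\big(\bigcup_{(i,j)\in\Lambda}Q_i\times Q_j\big)$. Then for each $\kappa>1/(ab)$ there are arbitrarily large $m$ such that $\Lambda^{[m]}$ is $r$-independent for some $r<\kappa m$.*

*Proof.* Choose $\lambda>1$ with $\lambda^6<\kappa ab$, and put $W=(\lambda/b)\mathbb Z\times(\lambda/a)\mathbb Z$. Let $\chi_i\in C_c^\infty(Q_i)$ equal one on an open rectangle with sides larger than $a/\lambda$ and $b/\lambda$. That rectangle supports a smooth function $\psi_i$ whose periodization over $(a/\lambda)\mathbb Z\times(b/\lambda)\mathbb Z$ is the constant $\lambda^2/(ab)$. Thus $\int e_w\psi_i=\delta_{w,0}$ for $w\in W$.

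For a finitely supported array $X$, let
$$
R_X=\sum_{(i,j)\in\Lambda}\ \sum_{w,w'\in W}X_{ij}(w,w')\;e_w\chi_i\otimes\overline{e_{w'}\chi_j}.
$$
Then $X_{ij}(w,w')=R_X(\overline{e_w}\psi_i\otimes e_{w'}\psi_j)$. These test functions are bounded in $M^1$, so $\|X\|_\infty\le C\|R_X\|_{M^\infty}$.

The operator $H_i=\int\chi_i(z)\pi(z)\,dz$ has a Schwartz kernel, so it maps bounded subsets of $M^\infty$ to bounded subsets of the Schwartz space. The operator with spreading function $e_w\chi_i$ is $\pi(w)H_i\pi(w)^{-1}$. Let $\varphi(x)=e^{-\pi x^2}$, and put
$$
G_i(\mu,w)=\big\langle\pi(w)H_i\pi(w)^{-1}f,\ \pi(\mu)\varphi\big\rangle,\qquad\mu\in\lambda^{-1}\mathbb Z^2,\ w\in W.
$$
It follows that
$$
|G_i(\mu,w)|\le C(1+|\mu-w|)^{-3}.\tag{4.1}
$$
Since $\lambda>1$, the functions $\pi(\mu)\varphi\otimes\overline{\pi(\mu')\varphi}$ form a Gaussian Gabor frame. The supremum of the frame coefficients is an equivalent norm on $M^\infty(\mathbb R^2)$ [23, Chapters 7 and 13]. The coefficients of $\Phi_fR_X$ are the entries of the matrix $D=\sum_{(i,j)\in\Lambda}G_iX_{ij}G_j^*$. The hypothesis therefore yields
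$$
\|X\|_\infty\le C\sup_{\mu,\mu'}|D(\mu,\mu')|.\tag{4.2}
$$

Now restrict $w,w'$ to $[-T,T]^2$. By (4.1), all absolute row sums of the $G_i$ are bounded, and the row sums with $\mu\notin[-\lambda T,\lambda T]^2$ are $O(1/T)$. Hence $|D(\mu,\mu')|\le C\|X\|_\infty/T$ unless both $\mu$ and $\mu'$ lie in $[-\lambda T,\lambda T]^2$. For large $T$, (4.2) shows that the entries with both indices in this square determine $X$.

This says that the columns of the truncated matrices $G_i$ make $\Lambda^{[m]}$ $r$-independent. Here $m\sim4T^2ab/\lambda^2$ counts the points $w$, and $r\sim4T^2\lambda^4$ counts the points $\mu$. Finally, $r/m\to\lambda^6/(ab)<\kappa$. ∎

**Theorem 4.2 (Characterization of identifiable sets).** *For an admissible set $M$, the following are equivalent.*

1. *Some $f\in M^\infty(\mathbb R)$ identifies $\mathrm{StOPW}(M)$ with a margin.*
2. *$M$ is $(r,\Lambda)$-rectified for some $r$ and some $r$-independent pattern $\Lambda$.*
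3. *$M$ is $(r,\Lambda)$-rectified for some $r$ and some $r$-balanced pattern $\Lambda$.*
4. *The fixed delta train $f_*$ identifies $\mathrm{StOPW}(M)$ with a margin.*

*Proof.* The implication (2)⇒(3) follows from (2.4), (3)⇒(4) is Theorem 3.3, and (4)⇒(1) is trivial.

Assume that $f$ identifies $\mathrm{StOPW}(M_\varepsilon)$. Choose $\tau>1$ with $\tau M\subset M_{\varepsilon/2}$, and take $n>2/\varepsilon$. The $n$-cubes $Q_i\times Q_j$ that meet $\tau M$ lie in $M_\varepsilon$. Their indices form a pattern $\Lambda$, since $\tau M$ is admissible. By Lemmas 2.2 and 4.1, some $\Lambda^{[m]}$ is $r$-independent with $r<\tau^2n^2m$.

Cut each $\tau^{-1}Q_i$ into $m$ pieces of area $1/(\tau^2n^2m)<1/r$. These pieces show that $M$ is $(r,\Lambda^{[m]})$-rectified, which proves (2). ∎

Condition (2) is preserved when the cells $S_i$ are moved by a measure-preserving bijection. This gives the following.

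**Corollary 4.3.** *Let $T$ be a bimeasurable, measure-preserving bijection of $\mathbb R^2$, not necessarily continuous. Let $M$ and $M'$ be admissible, with $M'\subset(T\times T)M$. If $\mathrm{StOPW}(M)$ is identifiable with a margin, then so is $\mathrm{StOPW}(M')$.*

For regular sets the margin can be dropped. A compact set $M$ is a *set of spectral synthesis* if every element of $M^\infty_M$ annihilates every function in $\mathcal FL^1$ that vanishes on $M$. Finite unions of closed boxes have this property [24, §7.5].

**Proposition 4.4.** *Let $M$ be an admissible set of spectral synthesis that is the closure of its interior. Then every identifier of $\mathrm{StOPW}(M)$ identifies it with a margin.*

*Proof.* Suppose that $f$ is an identifier without a margin, and take $g,h,R$ from Lemma 2.3. By Lemma 2.2 and (2.2), the maps $\Phi_{\pi(w)f,\pi(w')f}$ have a common lower bound on $C_c^\infty(\operatorname{int}M)$. A fixed $P$ in this space defines an operator with a Schwartz kernel. Hence $\Phi_{g_n,h_n}P\to\Phi_{g,h}P$ in norm along the sequences that define $g$ and $h$. Thus $\Phi_{g,h}$ has the same lower bound.

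The functional $\Phi_{g,h}P\mapsto\int P$ is therefore well defined and bounded. The closure of the Schwartz space in $M^\infty$ has dual $M^1$. By the Hahn–Banach theorem, there is $\Psi\in M^1(\mathbb R^2)$ with $\int P\,\Phi'_{g,h}\Psi=\int P$ for all $P\in C_c^\infty(\operatorname{int}M)$. So $\Phi'_{g,h}\Psi=1$ on $\operatorname{int}M$, and by continuity on $M$. Spectral synthesis now gives
$$
\widehat R(0)=R(\Phi'_{g,h}\Psi)=(\Phi_{g,h}R)(\Psi)=0,
$$
a contradiction. ∎

## 5. The volume criterion

Recall the function $V$ from (1.1).

**Theorem 5.1 (Sharp volume criterion).** *Let $0<s<1$.*

1. *If $M$ is admissible, $s(M)\le s$ and $\operatorname{vol}M<V(s)$, then $f_*$ identifies $\mathrm{StOPW}(M)$ with a margin. So does some periodic delta train.*
2. *There is an admissible set $M$ with $s(M)\le s$ and $\operatorname{vol}M=V(s)$ such that no $f\in M^\infty(\mathbb R)$ identifies $\mathrm{StOPW}(M_\varepsilon)$ for any $\varepsilon>0$.*

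The proof uses two lemmas on finite patterns. Vectors in $\mathbb C^r$ are *in general position* if any $r$ or fewer of them are linearly independent.

**Lemma 5.2.** *A pattern with all degrees at most $r/2$ and with $|\Lambda|\le r^2$ is $r$-balanced, by vectors in general position.*

*Proof.* Write $d_i=|\Lambda(i)|$. Generic vectors are in general position and satisfy (B1). Condition (B2) is trivial for $U=0$, and for $U=\mathbb C^r$ it reads $\sum d_i\le r^2$.

Fix $0<u<r$, put $q=r-u$, and fix integers $u_i\ge0$ with $0\le d_i-u_i\le q$. Let $\mathcal Y\subset(\mathbb C^q)^\Gamma$ be the algebraic set defined by
$$
\operatorname{rank}\,(y_j)_{j\in\Lambda(i)}\le d_i-u_i\qquad\text{for all }i.
$$
The $i$th condition alone defines a determinantal variety of codimension $u_i(q-d_i+u_i)$. We claim that
$$
\sum_iu_i(q-d_i+u_i)\le\frac r2\operatorname{codim}\mathcal Y.\tag{5.1}
$$

Take a component of $\mathcal Y$ of maximal dimension, and choose a transcendence basis of its function field among the scalar coordinates. Call the remaining $\operatorname{codim}\mathcal Y$ coordinates *bound*. The basis coordinates that belong to the vectors $y_j$, $j\in\Lambda(i)$, are algebraically independent on the $i$th determinantal variety. Hence these vectors contain at least $u_i(q-d_i+u_i)$ bound coordinates. Each $j$ lies in at most $r/2$ of the sets $\Lambda(i)$, so summing over $i$ proves (5.1).

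Now consider the pairs $(U,(v_j))$ for which $\dim U=u$ and the images of the $v_j$ in $\mathbb C^r/U$ satisfy the rank conditions above. The Grassmannian has dimension $uq$, so these pairs form an algebraic set of dimension
$$
uq+r|\Gamma|-\operatorname{codim}\mathcal Y.
$$
If $\operatorname{codim}\mathcal Y>uq$, its projection to $(\mathbb C^r)^\Gamma$ lies in a proper algebraic subset. There are finitely many choices of $u$ and $(u_i)$. We can therefore choose $(v_j)$ in general position and outside all of these subsets.

For this choice, let $U$ be any subspace with $0<u=\dim U<r$, and put $u_i=\dim(U\cap B_i)$. The image of $B_i$ in $\mathbb C^r/U$ has dimension $d_i-u_i$. So the corresponding set $\mathcal Y$ has codimension at most $uq$. Put $p=u/r$, $x_i=u_i/u$ and $t_i=d_i/r$. Then (5.1) gives
$$
\sum_i2x_i(1-p-t_i+px_i)\le q.\tag{5.2}
$$

For $x\ge0$ and $px\le t\le1/2$ we have
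$$
x\le2x(1-p-t+px)+pt.\tag{5.3}
$$
Indeed, the right side minus the left side is affine in $t$. It equals $x(1-p)^2$ at $t=px$ and $2p(x-\frac12)^2$ at $t=\frac12$.

Since $u_i\le d_i\le r/2$, inequality (5.3) applies to each pair $(x_i,t_i)$. Using (5.2) and $\sum t_i\le r$, we get $\sum x_i\le q+pr=r$. This is (B2). ∎

**Lemma 5.3.** *Let $1/2\le\sigma<1$. A pattern with all degrees at most $\sigma r$ and with $|\Lambda|\le2\sigma(1-\sigma)r^2$ is $r$-balanced.*

*Proof.* We delete vertices of large degree, lowering the dimension by one each time, and then restore them.

Put $\Lambda_r=\Lambda$. Let $D_t$ be the maximal degree of $\Lambda_t$, with $D_t=0$ for the empty pattern. As long as $t/2<D_t\le t$, form $\Lambda_{t-1}$ by deleting a vertex of degree $D_t$. This removes $2D_t-1\ge t$ pairs. Since $|\Lambda|\le r^2/2$, induction gives
$$
|\Lambda_\tau|\le\tau^2/2\quad\text{at every stage }\tau.\tag{5.4}
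$$

The process stops at some $t\ge0$. Suppose that $D_t\ge t+1$. Then $\Lambda_t$ has at least $2t+1$ pairs, and each earlier deletion removed at least $2t+1$ pairs. So
$$
|\Lambda_\tau|\ge(\tau-t+1)(2t+1)>2t(\tau-t),\qquad t\le\tau\le r.
$$
If $2t\le r$, the choice $\tau=2t$ contradicts (5.4). Otherwise $r/2<t<\sigma r$, and $\tau=r$ gives $|\Lambda|>2t(r-t)\ge2\sigma(1-\sigma)r^2$, which is again a contradiction. Therefore $D_t\le t/2$. By (5.4) and Lemma 5.2, $\Lambda_t$ is $t$-balanced by vectors in general position. This is trivially so if $\Lambda_t$ is empty.

Suppose now that $\Lambda_{\tau-1}$ is $(\tau-1)$-balanced by vectors $v'_j$ in general position, with spans $B_i'$. Let $k$ be the vertex deleted from $\Lambda_\tau$. In $\mathbb C^{\tau-1}\oplus\mathbb C$, put $v_k=(0,1)$ and $v_j=(v_j',\xi_j)$ with generic scalars $\xi_j$. These vectors are in general position, so (B1) holds because $D_\tau\le\tau$.

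Let $P$ be the projection to $\mathbb C^{\tau-1}$. For $i\ne k$ we have $PB_i=B_i'$, and $v_k\in B_i$ only if $k\in\Lambda_\tau(i)$. The latter happens for at most $\tau-1$ indices $i\ne k$. For a subspace $U$ of dimension $u$ and for $i\neq k$,
$$
\dim(U\cap B_i)\le\dim(PU\cap B_i')+\mathbf 1[v_k\in U\cap B_i].
$$
The term $i=k$ is at most $u$. If $v_k\notin U$, the sum over all $i$ is therefore at most $(\tau-1)u+u=\tau u$. If $v_k\in U$, it is at most
$$
(\tau-1)(u-1)+(\tau-1)+u=\tau u.
$$
So $\Lambda_\tau$ is $\tau$-balanced by vectors in general position, and induction up to $\tau=r$ finishes the proof. ∎

*Proof of Theorem 5.1.* (1) Since $V$ is right-continuous, there is $\sigma\in(s,1)$ with $\operatorname{vol}M<V(\sigma)$. By (2.3), there is $\varepsilon>0$ with $s(M_\varepsilon)<\sigma$ and $\operatorname{vol}M_\varepsilon<V(\sigma)$.

For $n>1/\varepsilon$, let $\Lambda$ be the pattern of the $n$-cubes that meet $M$. Its degrees are at most $s(M_\varepsilon)n^2$, and $|\Lambda|\le n^4\operatorname{vol}M_\varepsilon$. Put $r=n^2-1$, so that $M$ is $(r,\Lambda)$-rectified. For large $n$ the degrees are at most $\sigma r$ and $|\Lambda|\le V(\sigma)r^2$. By Lemma 5.2 or Lemma 5.3, $\Lambda$ is $r$-balanced, and Theorem 3.3 applies.

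(2) We exhibit sets that violate condition (2) of Theorem 4.2. That condition implies $\operatorname{vol}M<|\Lambda|/r^2\le1$. For $s<1/2$, take an integer $k\ge1/s$ and $k^2$ disjoint closed squares $K_i$ of area $1/k$. Then $M=\bigcup K_i\times K_i$ has $s(M)\le s$ and volume one, so it violates the condition.

For $s\ge1/2$ we use the butterfly of [5, 6]. Let $K_1,K_2$ be disjoint closed squares of areas $s$ and $1-s$, and put
$$
M=(K_1\times K_2)\cup(K_2\times K_1)\cup\{(z,z):z\in K_1\cup K_2\}.
$$
Then $s(M)=s$ and $\operatorname{vol}M=2s(1-s)$. Suppose that $M$ is $(r,\Lambda)$-rectified and that vectors $v_i$ make $\Lambda$ $r$-independent.

Let $I_1$ index the cells that meet $K_1$, and let $I_2$ index the other cells that meet $K_2$. These cells cover area one, so $|I_1|+|I_2|>r$. Each of $I_1,I_2$ lies in some set $\Lambda(j)$ and therefore indexes independent vectors. Hence there are nonzero vectors $x,y\in\mathbb C^\Gamma$, supported on $I_1$ and $I_2$ respectively, with $\sum x_iv_i=\sum y_iv_i$.

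The matrix $X_{ij}=x_i\overline{y_j}-y_i\overline{x_j}$ is nonzero and supported in $\Lambda$. But $\sum X_{ij}\,v_i\otimes\overline{v_j}=0$, a contradiction. ∎

Since $f_*$ does not depend on $M$, we can apply Theorem 5.1 to the union of two supports.

**Corollary 5.4 (Unknown support).** *The map $R\mapsto\Phi_{f_*}R$ is injective on the set of all autocorrelations whose support is compact, has volume less than $1/2$, and has correlation spread less than $1/4$.*

## 6. Globally defective patterns

Let $Q_i$, $i\in\Gamma$, be distinct translates of $[0,a)\times[0,b)$ along $a\mathbb Z\times b\mathbb Z$, where $ab=1/L$ and $L\in\mathbb N$. For a pattern $\Lambda$ on $\Gamma$, let $\Omega_\Lambda$ be the interior of $\bigcup_{(i,j)\in\Lambda}Q_i\times Q_j$. In [5], a pattern is called *globally defective* if no signal identifies the class that belongs to this union of boxes.

Theorem 4.2 refers to refinements of unbounded order. We show that one refinement is enough. For positive integers $d,e$, let
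$$
k(d,e)=\frac1{de}\max\Big\{\operatorname{rank}\,[\,G_i\otimes H_j\,]_{(i,j)\in\Lambda}:\ G_i\in\mathbb C^{Ld\times d},\ H_j\in\mathbb C^{Le\times e}\Big\},
$$
where the blocks $G_i\otimes H_j$ are placed side by side. Then $k(d,e)\le|\Lambda|$. By the polynomial argument in Step 4 of Theorem 3.3, for $d=e$ the maximum is attained with $H_j=\overline{G_j}$. So $k(d,d)=|\Lambda|$ if and only if $\Lambda^{[d]}$ is $Ld$-independent. The following lemma is proved in Section 7.

**Lemma 6.1.** *The number $k(d,e)$ is an integer. Moreover, $k(d,e)\ge\frac d{d+1}k(d+1,e)$ and $k(d,e)\ge\frac e{e+1}k(d,e+1)$.*

**Theorem 6.2.** *Let $d=|\Lambda|$.*

1. *If $k(d,d)=|\Lambda|$, then $f_*$ identifies $\mathrm{StOPW}(M)$ for every admissible $M\subset\Omega_\Lambda$.*
2. *If $k(d,d)<|\Lambda|$, then there is an admissible $M\subset\Omega_\Lambda$ such that no $f\in M^\infty(\mathbb R)$ identifies $\mathrm{StOPW}(M)$. In particular, $\Lambda$ is globally defective.*

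*Proof.* (1) By compactness, $\tau M\subset\Omega_\Lambda$ for some $\tau>1$. Cutting each $\tau^{-1}Q_i$ into $d$ equal pieces shows that $M$ is $(Ld,\Lambda^{[d]})$-rectified. Now apply Theorem 4.2.

(2) Choose $\gamma>0$ with $L^2((1+\gamma)^2-1)<1$. Choose closed rectangles $Q_i'\subset\operatorname{int}Q_i$, parallel to the axes and translates of one another, with area greater than $1/((1+\gamma)L)$. Put $M=\bigcup_{(i,j)\in\Lambda}Q_i'\times Q_j'$, and suppose that $\mathrm{StOPW}(M)$ is identifiable.

By Lemmas 2.2 and 4.1, there are $m\ge|\Lambda|$, $r<(1+\gamma)Lm$ and $G_i\in\mathbb C^{r\times m}$ such that $[G_i\otimes\overline{G_j}]_{(i,j)\in\Lambda}$ has rank $|\Lambda|m^2$. Truncate the $G_i$, or pad them with zeros, to $Lm$ rows. This removes fewer than $m^2$ rows of the block matrix. So $k(m,m)>|\Lambda|-1$, and integrality gives $k(m,m)=|\Lambda|$.

For every integer $t\ge|\Lambda|$ we have $\frac t{t+1}|\Lambda|>|\Lambda|-1$. By Lemma 6.1, we can therefore lower each argument of $k$ from $m$ to $d$ without changing its value. Thus $k(d,d)=|\Lambda|$, contrary to the assumption. ∎

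The test depends only on $L$ and on the graph $\Lambda$, and not on the positions of the cells. It concerns a matrix with $L^2|\Lambda|^2$ rows and $|\Lambda|^3$ columns. Evaluating this matrix at random integers carries out the test in randomized polynomial time.

**Example 6.3.** The two families of [5] do not account for all globally defective patterns of volume less than one. Let $L=11$, and let $\Lambda$ be the disjoint union of the graphs $K_8$ and $K_{4,4}$, with all loops. Then $|\Lambda|=104<L^2$. Two disjoint cliques have at most $10$ vertices in total, and a complete bipartite subgraph has at most $8$. So $\Lambda$ contains neither two squares nor a butterfly, since both require more than $L$ vertices.

Suppose that $\Lambda^{[d]}$ were $11d$-independent. The vectors of the clique and of the two sides of $K_{4,4}$ would span subspaces $E_0,E_1,E_2$ of $\mathbb C^{11d}$, of dimensions $8d$, $4d$ and $4d$. Choose nonzero $v\in E_0\cap E_1$ and $v'\in E_0\cap E_2$. Then $v\otimes\overline{v'}$ lies in both $E_0\otimes\overline{E_0}$ and $E_1\otimes\overline{E_2}$, which contradicts independence. By Theorem 6.2, $\Lambda$ is globally defective.

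## 7. Ranks of Gabor and tensor product matrices

*Proof of Theorem 3.1.* Choose an integer $\beta$ such that $A$ vanishes outside $[-\beta,\beta)^2$. Let $N>2\beta$ be a multiple of $n$. Suppose that there is a nontrivial relation, and let $U$ be the span of its coefficients $a_z$. Put $u=\dim U\ge1$.

Let $|k|\le\beta N$ and $\beta N\le m<N^2-\beta N$. Then $0\le m-k<N^2$. By (3.1), the $m$th weight of $\pi(k/N,l/N)g_N$ is
$$
2^{-m^2/2}\,2^{-k^2/2}\,\zeta_{k,l}^{\,m},\qquad\zeta_{k,l}=2^k\omega^l.
$$
The numbers $\zeta_{k,l}$ with $k\in\mathbb Z$ and $-\beta N\le l<\beta N$ are distinct. For these indices put
$$
b_{k,l}=2^{-k^2/2}\,\zeta_{k,l}^{\,\beta N}\,a_{(k/N,l/N)}\in U\cap A(k/N,l/N).
$$
With $D=N^2-2\beta N$, the relation gives $\sum_{k,l}b_{k,l}\zeta_{k,l}^{\,m}=0$ for $0\le m<D$. Hence the $U$-valued rational function
$$
F(X)=\sum_{k,l}\frac{b_{k,l}}{X-\zeta_{k,l}}
$$
is $O(X^{-D-1})$ at infinity.

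The residues of $F$ span $U$, so its coordinates $F_1,\dots,F_u$ in any basis of $U$ are linearly independent over $\mathbb C$. By Gaussian elimination, we can choose the basis so that $F_p(X)\sim X^{-m_p}$ at infinity, with distinct exponents $m_p>D$. Form the determinant
$$
W(X)=\det\big[F(X),F(2X),\dots,F(2^{u-1}X)\big].
$$
At infinity,
$$
W(X)\sim\det\big[2^{-jm_p}\big]_{p,j}\;X^{-(m_1+\dots+m_u)},
$$
and this Vandermonde determinant is nonzero. Therefore $W$ has at least $uD$ poles in $\mathbb C$, counted with multiplicity.

We now bound the number of poles from above. All of them are among the $\zeta_{k,l}$. At $\zeta_{k,l}$, the column $F(2^jX)$ has at most a simple pole, with residue $2^{-j}b_{k+j,l}$. By multilinearity, the order of the pole of $W$ there is at most
$$
\dim\operatorname{span}\{b_{k,l},b_{k+1,l},\dots,b_{k+u-1,l}\}.\tag{7.1}
$$
If the points $((k+j)/N,l/N)$, $0\le j<u$, lie in one $n$-square, then (7.1) is at most $\dim(U\cap A(k/N,l/N))$. By (3.2), the sum of these bounds is at most
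$$
N^2\int\dim(U\cap A(z))\,dz\le\theta N^2u.
$$
In every other case in which (7.1) is nonzero, these points straddle one of the $2\beta n+1$ vertical grid lines with abscissa in $[-\beta,\beta]$. There are at most $2\beta N(2\beta n+1)u$ such pairs $(k,l)$, and each contributes at most $u$.

Comparing the two counts and dividing by $u$, we obtain
$$
N^2-2\beta N\le\theta N^2+2\beta N(2\beta n+1)\dim E.
$$
Since $\theta<1$, this fails for all large $N$. ∎

*Proof of Lemma 6.1.* Split $G_i$ and $H_j$ into $L$ square blocks $G_{i,p}$ and $H_{j,q}$. After a permutation of rows, the matrix in the definition of $k(d,e)$ is an $L^2\times|\Lambda|$ array of blocks $G_{i,p}\otimes H_{j,q}$.

Let $T_d$ and $\Omega_d$ be the cyclic shift and the modulation on $\mathbb C^d$. The products $T_d^a\Omega_d^b$ span all $d\times d$ matrices. Over the field $\mathbb K=\mathbb C(x_1,\dots,x_4)$, put
$$
X_1=x_1T_d\otimes I,\quad X_2=x_2\Omega_d\otimes I,\quad X_3=x_3I\otimes T_e,\quad X_4=x_4I\otimes\Omega_e.
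$$
These matrices commute up to nonzero scalars, and their ordered monomials are linearly independent over $\mathbb C$. Comparing leading monomials shows that the complex algebra they generate has no zero divisors. This algebra is a finitely generated module over its central subring $\mathbb C[x_1^d,x_2^d,x_3^e,x_4^e]$. Inverting the nonzero elements of that subring gives a finite-dimensional algebra over a field without zero divisors, that is, a division ring $\mathbb D\subset\mathbb K^{de\times de}$. By Gaussian elimination over $\mathbb D$, every block matrix with blocks in $\mathbb D$ has $\mathbb K$-rank divisible by $de$.

Take complex $G_i,H_j$ that attain the maximal rank. Expand their square blocks in shifts and modulations, and replace $T_d,\Omega_d,T_e,\Omega_e$ by $x_1T_d,x_2\Omega_d,x_3T_e,x_4\Omega_e$. The resulting array has blocks in $\mathbb D$. Its $\mathbb K$-rank is at least $de\,k(d,e)$, as the specialization $x=(1,1,1,1)$ shows. It is at most $de\,k(d,e)$, because every specialization is one of the matrices in the definition of $k(d,e)$. Hence $k(d,e)$ is an integer.

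For the inequalities, observe that if the columns of a matrix are divided into $d+1$ groups, then some group can be deleted while keeping at least a fraction $d/(d+1)$ of the rank. To see this, fix a basis among the columns and delete a group that contains the fewest of its members. The same holds for rows.

Apply this to a matrix that attains $k(d+1,e)$. First group its columns by the column index within the blocks $G_{i,p}$, and then group its rows by the row index within these blocks. What remains is a matrix of type $(d,e)$, so
$$
de\,k(d,e)\ge\Big(\frac d{d+1}\Big)^2(d+1)e\,k(d+1,e).
$$
This is the first inequality, and the second follows in the same way. ∎
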